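\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\cont}{\mathfrak c}
\newcommand{\Oo}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\rest}{\mathord{\restriction}}

\begin{document}

\title[The Hahn--Banach extension property and strong polarity]
{The Hahn--Banach extension property and strong polarity of non-archimedean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
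Over a non-archimedean field which is not spherically complete, the Hahn--Banach Theorem fails in general, but it holds in Schikhof's strongly polar spaces. We study the converse problem. Over $\mathbb C_p$, we show that the statement `each Banach space with the Hahn--Banach extension property is strongly polar' can be neither proved nor refuted in ZFC. Under Martin's Axiom and the negation of CH, both properties of a metrizable space are equivalent to its density being less than the continuum. Under $\diamondsuit$, there is a Banach space with the extension property whose norm is not polar. Each closed subspace of this space is separable or of finite codimension. The results hold over all separable, densely valued complete fields.
\end{abstract}

\maketitle

By a theorem of Ingleton \cite{I}, the Hahn--Banach Theorem is valid over a non-archimedean field exactly when the field is spherically complete. This excludes $\mathbb C_p$. For fields of the latter kind, Schikhof \cite{S2} introduced the strongly polar spaces. In these spaces, a functional defined on a subspace can be extended with an arbitrarily small loss with respect to any continuous seminorm. One may ask whether, for Banach spaces, the mere existence of continuous extensions already implies strong polarity. This is a non-archimedean counterpart of the problem solved by Kalton \cite{Ka}, who proved that a real $F$-space with the Hahn--Banach extension property is locally convex. As far as we know, the non-archimedean problem has remained open; for background, see \cite{DP}, \cite{K} and \cite[Chapter 4]{PS}.

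We will show that it is undecidable. First we bound, in ZFC, the density of a space with the extension property. Together with Martin's Axiom, the bound gives a positive answer. Then we use the Diamond Principle to construct a counterexample. For unexplained terminology, we refer to \cite{PS}, \cite{vR} and \cite{J}.

\section{Strongly polar spaces and their generalizations}

Throughout, $K$ is a complete non-archimedean field which is separable as a metric space and whose value group is dense in $(0,\infty)$. Examples include $\mathbb C_p$, the completion of $\mathbb Q_p(\mu_{p^\infty})$, and the completed algebraic closure of $\mathbb F_p(\!(t)\!)$. Such a field has cardinality $\cont = 2^{\aleph_0}$, and it is never spherically complete, \cite[20.5]{S1}. We denote by $\Oo$ the valuation ring of $K$ and by $\mm$ its maximal ideal.

All spaces are locally convex spaces over $K$. All seminorms are real valued and satisfy the strong triangle inequality. The continuous dual of $E$ is denoted by $E^\prime$, and $\dens E$ is the least cardinality of a dense subset of $E$. Since $K$ is separable, a normed space is of countable type if and only if it is separable. For a functional $f$ on a normed space, $\|f\|$ is the least $c \geq 0$ such that $|f(x)| \leq c\|x\|$ for all $x$.

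A space $E$ has the \emph{Hahn--Banach extension property} (HBEP) if each continuous linear functional on a subspace of $E$ extends to an element of $E^\prime$. A seminorm $q$ on $E$ is \emph{polar} if $q$ is the pointwise supremum of the seminorms $|f|$, where $f$ runs over the linear functionals with $|f| \leq q$. The space $E$ is \emph{strongly polar} if all its continuous seminorms are polar.

Strongly polar spaces have the HBEP, \cite{S2}. Indeed, let $f$ be a functional on a subspace $D$ such that $|f| \leq p$ on $D$ for a continuous seminorm $p$, and let $f(u) = 1$. The $p$-distance from $\Ker f$ is a continuous seminorm $q$ on $E$ with $q(u) \geq 1$. If $|g| \leq q$ and $g(u) \neq 0$, then $g/g(u)$ extends $f$.

We will use the following classical facts. For (1), see \cite[3.15]{vR}; for (2), see \cite[3.16]{vR} or \cite[\S 4.2]{PS}; for (3), see \cite[4.1 and 4.3]{vR}.

\begin{lemma}\label{classical}
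\begin{enumerate}
\item Let $0 < t < 1$. Each finite dimensional normed space has a \emph{$t$-orthogonal} basis, that is, a basis $(y_i)$ such that $\|\sum_i \lambda_i y_i\| \geq t \max_i \|\lambda_i y_i\|$ for all scalars $\lambda_i$.
\item Let $p$ be a seminorm on a space $X$ which has a countable $p$-dense subset, and let $\varepsilon > 0$. Each linear functional $f$ on a subspace of $X$ with $|f| \leq p$ extends to a linear functional $g$ on $X$ with $|g| \leq (1+\varepsilon)p$.
\item The Banach space $\ell^\infty/c_0$ has no non-zero continuous linear functional.
\end{enumerate}
\end{lemma}

Without any restriction on the topology, the HBEP does not imply strong polarity, for a trivial reason:

\begin{example}\label{trivial}
Equip $\ell^\infty/c_0$ with the topology generated by its norm and by the seminorms $|f|$, where $f$ runs over all linear functionals. Every linear functional is then continuous, so the HBEP holds. The norm is not polar by Lemma \ref{classical}(3).
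\end{example}

So the problem concerns Banach spaces and, more generally, metrizable ones. It is well known that $c_0(I)$ fails the HBEP when $|I| \geq \cont$, because it maps onto $\ell^\infty/c_0$. A pressing down argument extends this observation to all metrizable spaces of large density. (For earlier cardinality considerations concerning non-archimedean Banach and Fr\'echet spaces, cf.\ \cite{KPS}.) It will be essential that the case $\kappa = \cont$ is allowed below whenever $\cont$ is regular and bigger than $\aleph_1$.

\begin{theorem}\label{bound}
Let $\kappa$ be a regular cardinal such that $\kappa \geq \aleph_2$ and $\kappa \geq \cont$. If $E$ is a metrizable space with the HBEP, then $\dens E < \kappa$.
\end{theorem}

\begin{proof}
Let $p_0 \leq p_1 \leq \dotsb$ be seminorms defining the topology of $E$, and assume that $\dens E \geq \kappa$. If each $p_n$ admitted a $p_n$-dense subset of cardinality $< \kappa$, then the union of these subsets would be dense in $E$. So after discarding finitely many seminorms, we can assume that there is no $p_0$-dense subset of cardinality $< \kappa$.

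By recursion, we choose $x_\alpha \in E$ ($\alpha < \kappa$) so that the $p_0$-distance $r_\alpha$ of $x_\alpha$ from the linear span $X_\alpha$ of $\{ x_\gamma \mid \gamma < \alpha \}$ is at least $1$. This is possible because $K$ is separable, whence $X_\alpha$ is not $p_0$-dense. If $\alpha$ has cofinality $\omega_1$, then there is $\beta(\alpha) < \alpha$ such that $r_\alpha$ is also the $p_0$-distance of $x_\alpha$ from $X_{\beta(\alpha)}$. These ordinals $\alpha$ form a stationary subset of $\kappa$, since $\kappa \geq \aleph_2$. By Fodor's Lemma, $\beta(\alpha)$ has a constant value $\beta$ on a set $S$ of cardinality $\kappa$.

Let $q$ be the $p_0$-distance from $X_\beta$. Consider $y = v + \sum_{i \leq m} \lambda_i x_{\alpha_i}$, where $v \in X_\beta$ and $\alpha_0 < \dots < \alpha_m$ belong to $S$. The $p_0$-distance of $y$ from $X_{\alpha_m}$ is $|\lambda_m| r_{\alpha_m}$, so
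$$q(y) \geq |\lambda_m| r_{\alpha_m} = q(\lambda_m x_{\alpha_m}).$$
Thus $q(y - \lambda_m x_{\alpha_m}) \leq q(y)$, and induction on $m$ gives
\begin{equation}\label{coeff}
\max_{i \leq m} |\lambda_i| \leq q(y) \leq p_0(y).
\end{equation}

For each $n < \omega$, choose an integer $k_n$ such that $S_n = \{ \alpha \in S \mid p_n(x_\alpha) \leq k_n \}$ has cardinality $\kappa$. Let $Z = \ell^\infty/c_0$, and let $B_Z$ be its closed unit ball. Since $|B_Z| = \cont \leq \kappa$, there are pairwise distinct ordinals $\alpha(n,z) \in S_n$, where $n < \omega$ and $z \in B_Z$. Let $Y$ be the linear span of $X_\beta$ and of all the $x_{\alpha(n,z)}$. Define a linear surjection $T : Y \to Z$ by $T \rest X_\beta = 0$ and $T x_{\alpha(n,z)} = z$. By \eqref{coeff}, $T$ is well defined and $\|Ty\| \leq p_0(y)$ for all $y \in Y$.

Pick $y_0 \in Y$ with $T y_0 \neq 0$. The functional on $\Ker T + K y_0$ which vanishes on $\Ker T$ and maps $y_0$ to $1$ is bounded by $p_0/\|Ty_0\|$. By the HBEP, it extends to some $g \in E^\prime$, say $|g| \leq c\, p_n$. Then $g \rest Y = \bar g \circ T$ for a non-zero linear functional $\bar g$ on $Z$, and $|\bar g(z)| = |g(x_{\alpha(n,z)})| \leq c k_n$ for all $z \in B_Z$. This contradicts Lemma \ref{classical}(3).
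\end{proof}

\section{The extension property and Martin's Axiom}

For an infinite cardinal $\kappa$, MA($\kappa$) says that for each poset with the countable chain condition (ccc) and each family of at most $\kappa$ of its dense subsets, some filter meets all members of the family. Martin's Axiom (MA) says that MA($\kappa$) holds for all infinite $\kappa < \cont$. It implies that $\cont$ is regular, and MA + $\neg$CH is consistent relative to ZFC, see \cite[Chapter 16]{J}.

We are going to build functionals from finite approximations. The idea comes from Shelah's application of MA to the Whitehead problem \cite{Sh1}. Here it is convenient to approximate the kernel of the functional by finitely generated $\Oo$-modules. The ccc will then follow from a standard substitute for the noetherian property of $\Oo$.

\begin{lemma}\label{almostfg}
Let $C$ be a submodule of a finitely generated $\Oo$-module, and let $\pi \in \mm$. Then $\pi C$ is contained in a finitely generated submodule of $C$.
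\end{lemma}

\begin{proof}
Passing to a preimage, we can assume that $C \subseteq \Oo^m$. We use induction on $m$, the case $m = 0$ being clear. Choose a non-zero $\sigma \in \mm$ with $|\sigma|^2 \geq |\pi|$. The last coordinates of the elements of $C$ form an ideal $I$, and there is $c \in C$ whose last coordinate generates an ideal containing $\sigma I$. Put $C^\prime = C \cap (\Oo^{m-1} \times 0)$, so that $\sigma C \subseteq \Oo c + C^\prime$. By induction, $\sigma C^\prime \subseteq C_1$ for a finitely generated $C_1 \subseteq C^\prime$. Then $\pi C \subseteq \sigma^2 C \subseteq \Oo c + C_1$.
\end{proof}

\begin{proposition}\label{martin}
Assume MA($\kappa$). Let $q$ be a seminorm on a vector space $E$ which has a $q$-dense subset of cardinality $\leq \kappa$. Then $q$ is polar.
\end{proposition}

\begin{proof}
Since the value group is dense, it suffices to find, for each $u \in E$ with $q(u) > 1$, a linear functional $f$ such that $f(u) = 1$ and $|f| \leq q$.

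Let $B = \{ x \in E \mid q(x) \leq 1 \}$. For an $\Oo$-submodule $L$ of $E$ containing $B$, put $p_L(x) = \inf \{ |\lambda| \mid x \in \lambda L \}$. This is a seminorm such that $p_L \leq q$, $p_L \leq 1$ on $L$, and $p_L \geq 1$ outside $L$.

Let $\mathbb P$ be the set of all modules $L = B + A$ such that $A$ is a finitely generated $\Oo$-submodule of $E$ and $\pi u \notin L$ for some $\pi \in \mm$. We order $\mathbb P$ by reverse inclusion. Note that $B \in \mathbb P$.

First we show that for each $x \in E$, the set $\mathbb D_x = \{ L \in \mathbb P \mid x \in L + Ku \}$ is dense. Let $L \in \mathbb P$. Then $p_L(u) > 1$. By Lemma \ref{classical}(2), there are $c < 1$ and a linear functional $h$ on $Ku + Kx$ such that $h(u) = 1$ and $|h| \leq c\, p_L$. Put $L^\prime = L + \Oo (x - h(x)u)$. If $\sigma u = l + \mu (x - h(x)u)$ with $l \in L$ and $\mu \in \Oo$, then $l \in Ku + Kx$ and $|\sigma| = |h(l)| \leq c$. So $\sigma u \notin L^\prime$ whenever $c < |\sigma| < 1$, and $L^\prime \in \mathbb D_x$.

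Next we verify the ccc. Let $\mathcal A \subseteq \mathbb P$ be uncountable. Shrinking $\mathcal A$, we can assume that there is a single $\pi \in \mm$ such that $\pi^2 u \notin L$ for all $L \in \mathcal A$. Let $M$ be a countable elementary submodel of a sufficiently large $H(\chi)$ containing $K$, $E$, $q$, $u$ and $\mathcal A$. Let $E_M$ be the linear span of $E \cap M$. Since $K$ is separable, $K \cap M$ is dense in $K$, and so $E \cap M$ is $q$-dense in $E_M$.

Pick $L = B + A \in \mathcal A \setminus M$, with $A$ finitely generated, and put $C = A \cap (E_M + B)$. By Lemma \ref{almostfg}, $\pi C \subseteq \sum_{i<m} \Oo c_i$ for some $c_i \in C$. Choose $r_i \in E \cap M$ with $c_i - r_i \in B$. All the $r_i$ belong to $L$, so by elementarity, they belong to some $L^\prime \in \mathcal A \cap M$. Then $L^\prime \neq L$ and $\pi C \subseteq L^\prime$. Moreover, $L^\prime = B + A^\prime$ where $A^\prime$ is generated by a finite subset of $E \cap M$.

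Assume that $\pi u = a + a^\prime + b$ with $a \in A$, $a^\prime \in A^\prime$ and $b \in B$. Then $a \in C$, whence $\pi^2 u = \pi a + \pi a^\prime + \pi b \in L^\prime$, a contradiction. So $L + L^\prime \in \mathbb P$, and $\mathcal A$ is not an antichain.

By MA($\kappa$), there is a filter in $\mathbb P$ meeting $\mathbb D_x$ for all $x$ from a $q$-dense subset of $E$. Its union is an $\Oo$-module $L \supseteq B$ such that $u \notin L$ and $E = L + Ku$. Then $E = \lambda L + Ku$ for all $\lambda \neq 0$, so $Ku$ is $p_L$-dense in $E$. Since $p_L(u) \geq 1$ and $K$ is complete, for each $x \in E$ there is a unique $f(x) \in K$ with $p_L(x - f(x)u) = 0$. The map $f$ is linear, $f(u) = 1$, and $|f(x)| \leq |f(x)|\, p_L(u) = p_L(x) \leq q(x)$.
\end{proof}

The range of densities covered by Proposition \ref{martin} is exactly the one that Theorem \ref{bound} leaves:

\begin{theorem}\label{positive}
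Assume MA + $\neg$CH. For a metrizable space $E$, the following conditions are equivalent:
\begin{enumerate}
\item $E$ has the HBEP.
\item $\dens E < \cont$.
\item $E$ is strongly polar.
\end{enumerate}
\end{theorem}

\begin{proof}
The cardinal $\cont$ is regular and at least $\aleph_2$, so (1) implies (2) by Theorem \ref{bound}. Proposition \ref{martin}, applied to each continuous seminorm, shows that (2) implies (3). We have already seen that (3) implies (1).
\end{proof}

\section{The extension property and the Diamond Principle}

Under CH, Theorem \ref{bound} and Lemma \ref{classical}(2) show that a metrizable counterexample must have density exactly $\aleph_1$. We will construct one as the union of a chain of separable Banach spaces. Along the chain, all functionals on separable subspaces will be extended, one at a time. The Diamond Principle will serve two purposes: to rule out non-separable closed subspaces of infinite codimension, and to rule out all functionals except for the limits of linear combinations of the chosen ones. The use of $\diamondsuit$ to restrict the non-separable structure of a Banach space goes back, in the real case, to Shelah \cite{Sh2, Sh3}.

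We will repeatedly use the following consequence of the strong triangle inequality. If $D$ is a subspace of a normed space, then
\begin{equation}\label{isosceles}
\|x - y\| < \dist(x,D) \quad \hbox{implies} \quad \dist(y,D) = \dist(x,D).
\end{equation}

The successor steps of the construction are provided by the next lemma.

\begin{lemma}\label{step}
Let $X$ be a separable Banach space, and let $\mathcal D$ be a countable set of closed subspaces of infinite codimension in $X$. Let $f \in X^\prime$ and $g_i \in X^\prime$ ($i < \omega$). Put $H_n = \bigcap_{i<n} \Ker g_i$ and $\theta_n = \| f \rest H_n \|$.

Then there exist a separable Banach space $Y$ containing $X$ isometrically as a subspace of infinite codimension, extensions $\hat g_i \in Y^\prime$ of $g_i$ with $\|\hat g_i\| = \|g_i\|$, and vectors $y_n \in Y \setminus X$ ($n < \omega$), such that
\begin{enumerate}
\item $\|y_n\| \leq 2$, $y_n - y_0 \in X$, and $\hat g_i(y_n) = 0$ whenever $i < n$;
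\item $\dist(y,D) > \dist(y,X)$ for all $y \in Y \setminus X$ and $D \in \mathcal D$;
\item if $\inf_n \theta_n > 0$, then for each $\hat f \in Y^\prime$ extending $f$, there is $n < \omega$ with $|\hat f(y_n)| > \theta_n \|y_n\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho_n = 1 + 2^{-n}$ and $\theta = \inf_n \theta_n$. For $w \in c_0$, we denote by $w_k$ its coordinates and by $\|w\|_\infty$ its supremum norm. Let $e = (1,0,0,\dots) \in c_0$.

Fix countable dense subsets $X_0 \subseteq X$, $W_0 \subseteq c_0$ and $K_0 \subseteq K$. By a \emph{task}, we mean either a triple $(D,v,w) \in \mathcal D \times X_0 \times W_0$ with $w \neq 0$, or, provided that $\theta > 0$, an element $\lambda \in K_0$. There are only countably many tasks, so we can assign them to distinct natural numbers.

We define operators $A_n : c_0 \to X$ by $A_0 = 0$ and
$$A_{n+1} w = A_n w + w_{k(n)} d_n,$$
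where $k(n) < \omega$ and $d_n \in H_n$ with $\|d_n\| \leq \rho_n$ are chosen as follows. If no task is assigned to $n$, we take $d_n = 0$. Otherwise, fix $0 < t < 1$ with $t^2 \rho_n > \rho_{n+1}$.

Assume that the task assigned to $n$ is $(D,v,w)$. We will arrange that
\begin{equation}\label{task1}
\dist(v + A_{n+1} w, D) > \rho_{n+1} \|w\|_\infty.
\end{equation}
If this holds for $d_n = 0$, we are done. If not, take $n+1$ non-zero $t$-orthogonal vectors $\bar x_j$ in $X/D$, and lift them to $x_j \in X$ with $t \|x_j\| \leq \|\bar x_j\|$. Each $d$ in the span of the $x_j$ satisfies $\dist(d,D) \geq t^2 \|d\|$. This span has dimension $n+1$, so it contains a non-zero element of $H_n$. Rescaling it, we get $d_n \in H_n$ with $t^{-2}\rho_{n+1} < \|d_n\| \leq \rho_n$, and hence $\dist(d_n,D) > \rho_{n+1}$. Choose $k(n)$ so that $|w_{k(n)}| = \|w\|_\infty$. Then
$$\dist(w_{k(n)} d_n, D) > \rho_{n+1} \|w\|_\infty \geq \dist(v + A_n w, D),$$
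and \eqref{task1} follows.

Assume that the task assigned to $n$ is $\lambda$. We take $k(n) = 0$ and arrange that
\begin{equation}\label{task2}
|\lambda - f(A_{n+1} e)| > \theta_{n+1} \rho_{n+1}.
\end{equation}
If this fails for $d_n = 0$, we choose $d_n \in H_n$ such that $|f(d_n)| > t \theta_n \|d_n\|$ and $t \rho_n < \|d_n\| \leq \rho_n$. This is possible since $\theta_n > 0$. Then
$$|f(d_n)| > \theta_n \rho_{n+1} \geq \theta_{n+1} \rho_{n+1} \geq |\lambda - f(A_n e)|,$$
and \eqref{task2} follows.

The operators are now defined. For $m \geq n$, the operator $A_m - A_n$ has norm $\leq \rho_n$ and its image is contained in $H_n$. In particular, $\|A_m\| \leq 2$. Let $Y = X \oplus c_0$, with the norm
$$\|v + w\| = \max \big( \|w\|_\infty,\ \limsup_m \|v + A_m w\| \big) \qquad (v \in X,\ w \in c_0).$$
This norm extends the norm of $X$. It differs from $\max(\|v\|,\|w\|_\infty)$ by a factor of at most $2$, so $Y$ is a separable Banach space. For all $n < \omega$, we have
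\begin{equation}\label{approx}
\|w - A_n w\| \leq \rho_n \|w\|_\infty, \quad \hbox{whence} \quad \dist(v + w, X) = \|w\|_\infty.
\end{equation}

The scalar $g_i(v + A_m w)$ is the same for all $m > i$; we define $\hat g_i(v + w)$ to be this scalar. Then $\hat g_i$ is a linear extension of $g_i$ of the same norm. Put $y_n = e - A_n e$. Condition (1) is immediate from the definitions and \eqref{approx}.

Let $D \in \mathcal D$. If $(D,v,w)$ is the task assigned to $n$, then \eqref{task1} and \eqref{approx} give
$$\|(v + w) - (v + A_{n+1} w)\| \leq \rho_{n+1} \|w\|_\infty < \dist(v + A_{n+1} w, D).$$
So $\dist(v + w, D) > \|w\|_\infty = \dist(v + w, X)$ by \eqref{isosceles}. For an arbitrary $y \in Y \setminus X$, choose $v \in X_0$ and $w \in W_0$ with $\|y - (v + w)\| < \dist(y,X)$. Then $w \neq 0$, and by \eqref{isosceles}, $y$ and $v + w$ have the same distance from $X$ as well as the same distance from $D$. This proves (2).

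Finally, let $\theta > 0$, and let $\hat f \in Y^\prime$ extend $f$. Choose $\lambda \in K_0$ with $|\lambda - \hat f(e)| < \theta$, and let $n$ be the number to which $\lambda$ is assigned. Since $\theta \leq \theta_{n+1}\rho_{n+1}$, \eqref{task2} and \eqref{approx} yield
$$|\hat f(y_{n+1})| = |\lambda - f(A_{n+1} e)| > \theta_{n+1} \rho_{n+1} \geq \theta_{n+1} \|y_{n+1}\|.$$
This proves (3).
\end{proof}

Jensen's principle $\diamondsuit$ holds in the constructible universe and implies CH, see \cite{J}. Under CH, the disjoint union $\mathbb R \sqcup K$ has cardinality $\aleph_1$. So we can use $\diamondsuit$ in the following standard form: there are functions $s_\delta : \delta \to \mathbb R \sqcup K$ ($\delta < \omega_1$) such that for each $s : \omega_1 \to \mathbb R \sqcup K$, the set $\{ \delta < \omega_1 \mid s \rest \delta = s_\delta \}$ is stationary.

\begin{theorem}\label{diamond}
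Assume $\diamondsuit$. Then there exist a Banach space $E$ of density $\aleph_1$ and a vector $u \in E$ of norm $1$ with the following properties:
\begin{enumerate}
\item Each closed subspace of $E$ is separable or of finite codimension.
\item $E$ has the HBEP.
\item $|f(u)| \leq \frac12 \|f\|$ for all $f \in E^\prime$.
\end{enumerate}
In particular, the norm of $E$ is not polar, so $E$ is not strongly polar.
\end{theorem}

\begin{proof}
By recursion on $\alpha < \omega_1$, we construct a chain of separable Banach spaces $E_\alpha$ with isometric inclusions, such that each $E_{\alpha+1}/E_\alpha$ is infinite dimensional. We start with $E_0 = Ku$, where $\|u\| = 1$. At the step from $\alpha$ to $\alpha+1$, we also choose a dense subset $\{ x_\xi \mid \omega\alpha \leq \xi < \omega(\alpha+1) \}$ of $E_{\alpha+1}$ and a functional $g_\alpha \in E_{\alpha+1}^\prime$. At all later steps, $g_\alpha$ is extended without changing its norm, and we keep the same symbol for the extensions. We will maintain the following condition:
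\begin{itemize}
\item[$(*)_\alpha$] For each finite $F \subseteq \alpha$, there is $z \in E_\alpha$ such that $\|z\| \leq \frac12$ and $g_\beta(z) = g_\beta(u)$ for all $\beta \in F$.
\end{itemize}
Clearly $(*)_0$ holds. If $\alpha$ is a limit ordinal, we let $E_\alpha$ be the completion of $\bigcup_{\beta<\alpha} E_\beta$, and extend the functionals $g_\beta$ ($\beta < \alpha$) by continuity. This preserves the condition.

Let $C_0$ be the club of all $0 < \delta < \omega_1$ with $\omega\delta = \delta$. For $\delta \in C_0$, the set $\{ x_\xi \mid \xi < \delta \}$ is dense in $E_\delta$. Hence there is at most one closed subspace $D_\delta$ of infinite codimension in $E_\delta$ such that $s_\delta(\xi) = \dist(x_\xi, D_\delta)$ for all $\xi < \delta$. Similarly, there is at most one $f_\delta \in E_\delta^\prime$ such that $s_\delta(\xi) = f_\delta(x_\xi)$ for all $\xi < \delta$. For $\delta \notin C_0$, both objects are left undefined.

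Given $E_\alpha$, we apply Lemma \ref{step} to $X = E_\alpha$ and the following data. The set $\mathcal D$ consists of all the $E_\gamma$ with $\gamma < \alpha$, and of $D_\alpha$ if it is defined. The functional $f$ is $f_\alpha$ if it is defined, and $0$ otherwise. The sequence of functionals enumerates $\{ g_\beta \mid \beta < \alpha \}$, possibly with repetitions (for $\alpha = 0$, it is the zero sequence). We let $E_{\alpha+1}$ be the resulting space $Y$, extend the $g_\beta$ ($\beta < \alpha$) as in the lemma, and denote the resulting vectors by $y^\alpha_n$.

It remains to define $g_\alpha$. By CH, each $E_\gamma^\prime$ has cardinality $\aleph_1$. By the usual bookkeeping, we can treat at each step $\alpha$ one element of $\bigcup_{\gamma \leq \alpha} E_\gamma^\prime$, in such a way that each element of $\bigcup_{\gamma < \omega_1} E_\gamma^\prime$ is eventually treated. Using Lemma \ref{classical}(2), we extend the functional treated at $\alpha$ to some $h \in E_\alpha^\prime$. Choose $\mu \in K$ with $|\mu| > 4\|h\|$. Since $y^\alpha_0 \notin E_\alpha$, the same lemma gives $g_\alpha \in E_{\alpha+1}^\prime$ which extends $h$ and satisfies $g_\alpha(y^\alpha_0) = \mu$. As $|h(y^\alpha_n - y^\alpha_0)| \leq 2\|h\| < |\mu|$, we have $|g_\alpha(y^\alpha_n)| = |\mu|$ for all $n$.

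To verify $(*)_{\alpha+1}$, let $F \subseteq \alpha$ be finite, and let $z$ be given by $(*)_\alpha$. Take $n$ so large that $g_\beta(y^\alpha_n) = 0$ for all $\beta \in F$, and put $\lambda = h(u - z)/g_\alpha(y^\alpha_n)$. Then $|\lambda| < \frac14$, so $z + \lambda y^\alpha_n$ is as required for $F \cup \{ \alpha \}$.

This finishes the construction. Let $E = \bigcup_{\alpha<\omega_1} E_\alpha$. Each countable subset of $E$ is contained in some $E_\alpha$, so $E$ is a Banach space of density $\aleph_1$. Each $g_\alpha$ has been extended to an element of $E^\prime$.

\smallskip
We claim that whenever $D_\delta$ is defined,
\begin{equation}\label{persist}
\dist(x, D_\delta) > \dist(x, E_\delta) \quad \hbox{for all } x \in E \setminus E_\delta.
\end{equation}
We use induction on the least $\alpha$ with $x \in E_\alpha$. For $\alpha = \delta + 1$, this is Lemma \ref{step}(2). If $\alpha > \delta + 1$, then there is $x^\prime \in \bigcup_{\gamma<\alpha} E_\gamma$ such that $\|x - x^\prime\| < \dist(x, E_\delta)$. For limit $\alpha$, this holds by density. For $\alpha = \gamma + 1$, it holds because $E_\delta$ was put in $\mathcal D$ at the step $\gamma$, so that $\dist(x, E_\gamma) < \dist(x, E_\delta)$. By \eqref{isosceles}, neither side of \eqref{persist} changes when $x$ is replaced by $x^\prime$. In particular $x^\prime \notin E_\delta$, and the inductive hypothesis applies.

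\smallskip
(1) Let $D$ be a closed subspace of infinite codimension in $E$. For each $\xi$, the distance of $x_\xi$ from $D$ is its distance from a countable subset of $D$. So there is a club of $\delta \in C_0$ such that $D \cap E_\delta$ has infinite codimension in $E_\delta$ and $\dist(x_\xi, D) = \dist(x_\xi, D \cap E_\delta)$ for all $\xi < \delta$. By $\diamondsuit$, one such $\delta$ satisfies $s_\delta(\xi) = \dist(x_\xi, D)$ for all $\xi < \delta$. Then $D_\delta = D \cap E_\delta$, and by continuity, $\dist(v, D_\delta) = \dist(v, D)$ for all $v \in E_\delta$. For $x \in D$ and $v \in E_\delta$, we get
$$\dist(x, D_\delta) \leq \max \big( \|x - v\|, \dist(v, D_\delta) \big) = \max \big( \|x - v\|, \dist(v, D) \big) = \|x - v\|.$$
Thus $\dist(x, D_\delta) \leq \dist(x, E_\delta)$ for all $x \in D$. By \eqref{persist}, $D \subseteq E_\delta$, so $D$ is separable.

\smallskip
(2) Let $h$ be a continuous linear functional on a subspace $D$ of $E$. We can assume that $D$ is closed. If $D$ has finite codimension, then it is complemented, and $h$ extends. Otherwise, $D \subseteq E_\gamma$ for some $\gamma < \omega_1$ by (1). By Lemma \ref{classical}(2), $h$ extends to an element of $E_\gamma^\prime$. This element was treated at some step $\alpha$, and then $g_\alpha \in E^\prime$ extends $h$.

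\smallskip
(3) Let $f \in E^\prime$. For a finite $F \subseteq \omega_1$, put $H_F = \bigcap_{\beta \in F} \Ker g_\beta \subseteq E$. We first show that $\inf_F \|f \rest H_F\| = 0$. There is a club of $\delta \in C_0$ such that
$$\|f \rest H_F\| = \|f \rest (H_F \cap E_\delta)\| \quad \hbox{for all finite } F \subseteq \delta.$$
By $\diamondsuit$, one such $\delta$ satisfies $f_\delta = f \rest E_\delta$. Let $F_n \subseteq \delta$ be the set of indices of the first $n$ functionals in the enumeration used at the step $\delta$. In the notation of Lemma \ref{step}, we then have $\theta_n = \|f \rest H_{F_n}\|$ and $y^\delta_n \in H_{F_n}$. So $|f(y^\delta_n)| \leq \theta_n \|y^\delta_n\|$ for all $n$. By Lemma \ref{step}(3), applied to $f \rest E_{\delta+1}$, we conclude that $\inf_n \theta_n = 0$, as desired.

Now let $\varepsilon > 0$. Choose a finite $F$ with $\|f \rest H_F\| < \varepsilon$, and take $z$ as in $(*)_\alpha$ for some $\alpha$ with $F \subseteq \alpha$. Then $u - z \in H_F$ and $\|u - z\| = 1$, whence
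$$|f(u)| \leq \max \big( |f(u - z)|, |f(z)| \big) \leq \max \big( \varepsilon, \tfrac12 \|f\| \big).$$
Since $\varepsilon$ was arbitrary, (3) follows.
\end{proof}

The same space also separates the extension of functionals from the existence of projections:

\begin{corollary}\label{uncomplemented}
Assume $\diamondsuit$. There is an infinite dimensional Banach space with the HBEP in which each complemented subspace has finite dimension or finite codimension, and which has no infinite dimensional separable quotient.
\end{corollary}

\begin{proof}
Let $E$ be as in Theorem \ref{diamond}. If $E = D_0 \oplus D_1$ with $D_0$ and $D_1$ closed, then one of the summands is non-separable, and so it has finite codimension. Likewise, if $D$ is closed and $E/D$ is separable, then $D$ is non-separable, and $E/D$ is finite dimensional.
\end{proof}

We can now answer the question from the beginning of the paper.

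\begin{corollary}\label{independent}
Let $K = \mathbb C_p$. If ZFC is consistent, then each of the following statements is independent of ZFC:
\begin{itemize}
\item each Banach space over $K$ with the HBEP is strongly polar,
\item each Fr\'echet space over $K$ with the HBEP is strongly polar,
\item each metrizable locally convex space over $K$ with the HBEP is strongly polar.
\end{itemize}
\end{corollary}

\begin{proof}
All three statements hold under MA + $\neg$CH by Theorem \ref{positive}. All three fail under V = L by Theorem \ref{diamond}.
\end{proof}

\begin{remark}\label{open}
We do not know whether CH alone yields a Banach space with the HBEP which is not strongly polar. The separability of $K$ was used both for the ccc in Proposition \ref{martin} and for the enumeration of tasks in Lemma \ref{step}, so the case of non-separable fields is not covered by our arguments.
\end{remark}

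\end{document}
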